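\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}

\newcommand{\s}{{\sf S}}
\newcommand{\A}{{\sf A}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\arms}[1]{\langle #1\rangle}

\begin{document}

\title[Unitriangular basic sets in characteristic 2]{Unitriangular basic sets of alternating groups and their double covers in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which 2-blocks of alternating groups and of their double covers have a unitriangular decomposition matrix. For a block with 2-core $(k,k-1,\ldots,1)$ and weight $w$ this happens exactly when $w$ is odd or $w\leq 2k+4$. In particular $\A_{26}$ is the largest alternating group with a unitriangular basic set in characteristic 2.
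\end{abstract}

\maketitle

\section{Introduction}

Let $b$ be a $p$-block, or a union of $p$-blocks, of a finite group. We call $b$ \emph{triangular} if there are a numbering $\phi_1,\ldots,\phi_l$ of its irreducible Brauer characters and ordinary irreducible characters $\chi_1,\ldots,\chi_l$ whose decomposition numbers satisfy $d_{\chi_r\phi_r}\neq0$ for all $r$ and $d_{\chi_r\phi_s}=0$ for $r<s$. If in addition $d_{\chi_r\phi_r}=1$ for all $r$, then $\{\chi_1,\ldots,\chi_l\}$ is a \emph{unitriangular basic set} of $b$. Such a set labels the irreducible modular representations by ordinary characters.

Symmetric groups have unitriangular basic sets in every characteristic $p$, given by the $p$-regular partitions, see \cite{J,JK}. For alternating groups much less is known. Brunat and Gramain constructed basic sets, that is sets of ordinary irreducible characters giving a $\mathbb Z$-basis of the group of virtual Brauer characters, in \cite{BG1} for odd $p$ and in \cite{BG2} for $p=2$. It was expected that unitriangular ones also exist. However Brunat, Gramain and Jacon \cite{BGJ} showed that the principal 3-blocks of $\A_{18}$ and $\A_{19}$ have none, and asked in which cases and for which blocks of alternating groups unitriangular basic sets exist. For odd $p$ they are known to exist for blocks of odd weight or with a core which is not self-conjugate \cite{BGJ}, and for blocks of weight 2 \cite{Ber}.

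These results on unitriangularity use Clifford theory for a subgroup of index prime to $p$, and do not apply when $p=2$. In characteristic 2 the irreducible modules of $\s_n$ which split over $\A_n$ were determined by Benson \cite{Ben}, and complete decomposition matrices are available for small $n$ \cite{MA}. In this paper we answer the question of Brunat, Gramain and Jacon for $p=2$, both for $\A_n$ and for its double cover $\widetilde\A_n$. Throughout, $n\geq4$ whenever these groups are considered.

For the groups themselves the answer is as follows.

\begin{theor}\label{TA}
Let $p=2$ and let $H$ be $\A_n$ or $\widetilde\A_n$. Then $H$ has a unitriangular basic set if and only if
\[n\leq 11\quad\text{or}\quad n\in\{13,14,15,18,19,22,26\}.\]
\end{theor}

This is a consequence of a classification of blocks, for which we need some notation.

\begin{defi}
For $k,w\geq0$ let $\de_k:=(k,k-1,\ldots,1)$ and let $B_{k,w}$ be the 2-block of $\s_n$ with core $\de_k$ and weight $w$, where $n=k(k+1)/2+2w$. For $w>0$ let $b_{k,w}$ be the 2-block of $\A_n$ covered by $B_{k,w}$, and let $\tilde b_{k,w}$ be the 2-block of $\widetilde\A_n$ containing $b_{k,w}$.
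\end{defi}

The first half of the classification is constructive.

\begin{theor}\label{TB}
Let $w>0$ and assume that $w$ is odd or $w\leq 2k+4$. Then $B_{k,w}$ has a unitriangular basic set which contains all characters of $B_{k,w}$ labeled by self-conjugate partitions. The irreducible constituents of the restrictions of its members to $\A_n$ form a unitriangular basic set of $b_{k,w}$ and of $\tilde b_{k,w}$.
\end{theor}

In all other cases even triangularity fails.

\begin{theor}\label{TC}
Let $w$ be even with $w\geq 2k+6$. Then neither $b_{k,w}$ nor $\tilde b_{k,w}$ is triangular.
\end{theor}

So all blocks of weight at most 5 have unitriangular basic sets, while for each even $w\geq6$ exactly $(w-4)/2$ of the blocks $b_{k,w}$ do not. Further, the spin characters never supply a unitriangular basic set when the characters of $\A_n$ do not.

The decomposition matrices in question are not known in general. To prove Theorem \ref{TC} we keep only the rows labeled by self-conjugate partitions and the columns labeled by modules which split over $\A_n$, and reduce the entries modulo 2. This gives an invertible matrix. Block components of induction and restriction determine enough entries of this matrix and of its inverse to exclude every triangular ordering. Tables are used only for $n=12$.

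Section \ref{s2} collects known results and derives Theorem \ref{TA} from the other two theorems. In Section \ref{s3} we study decomposition numbers modulo 2. Sections \ref{s4} and \ref{s5} contain the proofs of Theorems \ref{TB} and \ref{TC}, and Appendix \ref{app} illustrates them in small cases.

\section{Notation and basic results}\label{s2}

From now on $p=2$, and modular representations are taken over an algebraically closed field. For a partition $\la$ let $|\la|$ be its size, $h(\la)$ its number of parts and $\la'$ its conjugate. Sums and multiples of partitions are taken part by part, and $\la\sqcup\mu$ is the partition whose parts are those of $\la$ together with those of $\mu$. The dominance order is written $\unrhd$ and the number of partitions of $w$ is written $\pi(w)$.

The node $(x,y)$, in row $x$ and column $y$, has residue $y-x$ modulo 2 and lies in ladder $x+y-1$. So $\de_N$ is the union of the first $N$ ladders, and the nodes of ladder $N+1$ have residue $N$. Residues are always read modulo 2. The regularisation $\la^R$ is the 2-regular partition which has as many nodes as $\la$ in each ladder.

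We write $S^\la$ for the Specht module labeled by $\la$ and, for $\mu$ 2-regular, $D^\mu$ for the irreducible module labeled by $\mu$, as in \cite{J}. The class of a module, or of the reduction of an ordinary character, in the Grothendieck group of $\s_n$ in characteristic 2 is denoted by square brackets. Note that $[S^\la]=[S^{\la'}]$.

Two partitions belong to the same block exactly when they have the same number of nodes of each residue. The block $B_{k,w}$ has $\pi(w)$ irreducible modules. It contains $\pi(w/2)$ self-conjugate partitions if $w$ is even and none if $w$ is odd. See \cite[Chapter 6]{JK} and \cite[Section 3]{BG2}.

By \cite[6.1.46]{JK} the block $B_{k,w}$ covers a single block of $\A_n$ if $w>0$, and two blocks of defect zero if $w=0$. The kernel of $\widetilde\A_n\to\A_n$ is a central 2-group. So these two groups have the same irreducible Brauer characters and their blocks correspond bijectively.

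\begin{proof}[Proof of Theorem \ref{TA}, given Theorems \ref{TB} and \ref{TC}]
A group has a unitriangular basic set if and only if each of its blocks has one, and the blocks of weight 0 do. Put $n_k:=k(k+1)/2+4k+12$. By the two theorems, $H$ has no unitriangular basic set if and only if $n\geq n_k$ and $n\equiv n_k\pmod 4$ for some $k\geq0$. The sequence $(n_k)$ is increasing, and its first four terms $12,17,23,30$ represent all classes modulo 4. The theorem follows.
\end{proof}

We will use James' regularisation theorem.

\begin{lemma}\cite[6.3.50]{JK}\label{Lreg}
We have $[S^\la:D^{\la^R}]=1$, and $[S^\la:D^\mu]=0$ unless $\mu\unrhd\la^R$.
\end{lemma}

Let $e_i$ and $f_i$ be the exact functors of $i$-restriction and $i$-induction, and let $e_i^{(r)}=e_i^r/r!$ and $f_i^{(r)}=f_i^r/r!$ be their divided powers, acting on Grothendieck groups. By the branching rule, $f_i^{(r)}[S^\la]$ is the sum of the $[S^\nu]$ with $\nu$ obtained from $\la$ by adding $r$ addable $i$-nodes. The same holds for $e_i^{(r)}$ and removable nodes. Let $\la^{+i}$ be obtained from $\la$ by adding all addable $i$-nodes, $\la^{-i}$ by removing all removable $i$-nodes, and $s_i\la$ by doing both simultaneously.

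For $\mu$ 2-regular, list its addable and removable $i$-nodes from top to bottom, and repeatedly cancel an addable node with a removable node which immediately follows it. The remaining removable nodes are called normal and the remaining addable nodes conormal. Their numbers are $\eps_i(\mu)$ and $\phi_i(\mu)$. Removing the lowest normal node gives $\tilde e_i\mu$, and adding the highest conormal node gives $\tilde f_i\mu$. These operations are mutually inverse where defined, and $\tilde f_i$ raises $\eps_i$ by 1 and lowers $\phi_i$ by 1.

The number of addable $i$-nodes minus the number of removable $i$-nodes is constant on each block, and equals $\phi_i(\mu)-\eps_i(\mu)$ for each 2-regular $\mu$ in the block. On $B_{k,w}$ it is $k+1$ for $i=k$.

\begin{lemma}\cite[Theorems 11.2.10, 11.2.11]{K}\label{Lbr}
The class $e_i^{(r)}[D^\mu]$ is $[D^{\tilde e_i^r\mu}]$ if $r=\eps_i(\mu)$ and is $0$ if $r>\eps_i(\mu)$. The class $f_i^{(r)}[D^\mu]$ is $[D^{\tilde f_i^r\mu}]$ if $r=\phi_i(\mu)$ and is $0$ if $r>\phi_i(\mu)$.
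\end{lemma}

The following consequence is standard. Part (iii) is the situation studied by Scopes \cite{Sco}.

\begin{lemma}\label{Lmove}
Let $\la$ be a partition.
\begin{itemize}
\item[(i)] If $\la$ has exactly $r$ addable $i$-nodes, then $\phi_i(\mu)\leq r$ for all composition factors $D^\mu$ of $S^\la$, and
\[[S^{\la^{+i}}]=\sum_{\phi_i(\mu)=r}[S^\la:D^\mu]\,[D^{\tilde f_i^r\mu}].\]
\item[(ii)] If $\la$ has exactly $r$ removable $i$-nodes, then $\eps_i(\mu)\leq r$ for all composition factors $D^\mu$ of $S^\la$, and
\[[S^{\la^{-i}}]=\sum_{\eps_i(\mu)=r}[S^\la:D^\mu]\,[D^{\tilde e_i^r\mu}].\]
\item[(iii)] If in {\rm(i)} $\la$ has no removable $i$-nodes, then $\phi_i(\mu)=r$ for all composition factors $D^\mu$ of $S^\la$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $f_i^{(r+1)}[S^\la]=0$ and $f_i^{(r)}[S^\la]=[S^{\la^{+i}}]$, so the claim follows from Lemma \ref{Lbr} and exactness. Part (ii) is proved in the same way. In (iii) we have $\eps_i(\mu)=0$ by (ii), while $\phi_i(\mu)-\eps_i(\mu)=r$.
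\end{proof}

If $h(\al)+h(\be)\leq N+1$, let $\de_N[\al,\be]$ be obtained from $\de_N$ by adding $2\al_x$ nodes to row $x$ and $2\be_y$ nodes to column $y$, for all $x$ and $y$. This partition lies in $B_{N,|\al|+|\be|}$. A part $m$ of $\al$ or $\be$ contributes one node to each of the ladders $N+1,\ldots,N+2m$, so
\begin{equation}\label{Ereg}
\de_N[\al,\be]^R=\de_N+2(\al\sqcup\be).
\end{equation}
For $i=N$ it has no removable $i$-nodes and $N+1$ addable $i$-nodes, at the ends of the first $N+1-h(\be)$ rows and of the first $h(\be)$ columns. Thus
\begin{equation}\label{Eup}
\de_N[\al,\be]^{+i}=\de_{N+1}[\al,\be].
\end{equation}

Let $\Delta(\ga)$ and $L(\ga)$ be the Weyl module and the irreducible module of highest weight $\ga$ for a general linear group of sufficiently large rank in characteristic 2. Put
\[c_{\be,\al}:=[\Delta(\be'):L(\al')].\]
Then $c_{\al,\al}=1$, and $c_{\be,\al}=0$ unless $\al\unrhd\be$. If $\al$ is 2-regular then $c_{\be,\al}=[S^\be:D^\al]$, see \cite[Chapter 6]{G}. The next lemma describes Rouquier blocks. It combines results of James and Mathas \cite[Theorem 2.5, Corollary 2.6]{JM} and of Turner \cite[Theorem 132]{T}; see also \cite[Section 5.2]{F}.

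\begin{lemma}\label{Lrock}
If $|\ga|=|\al|+|\be|\leq N+1$, then
\[[S^{\de_N[\al,\be]}:D^{\de_N+2\ga}]=[\Delta(\al')\otimes\Delta(\be'):L(\ga')],\]
and all composition factors of $S^{\de_N[\al,\be]}$ are of this form.
\end{lemma}

\section{Decomposition numbers modulo 2}\label{s3}

In Grothendieck groups, $\equiv$ will denote congruence modulo 2. We call a 2-regular partition $\mu$ \emph{split} if the restriction of $D^\mu$ to $\A_n$ is reducible. In this case the restriction is the sum of two non-isomorphic conjugate irreducible modules $E^\mu_+$ and $E^\mu_-$. These modules, together with the restrictions of the remaining $D^\mu$, form a complete list without repetitions of the irreducible modules of $\A_n$.

Let $\widetilde\s_n$ be a double cover of $\s_n$ and fix $\tau\in\widetilde\s_n\setminus\widetilde\A_n$. If $\psi$ is an ordinary character of $\widetilde\A_n$, then the induced character $\Ind\,\psi$ of $\widetilde\s_n$ restricts to $\psi+\psi^\tau$. So $[\Ind\,\psi:D^\mu]$ is even if $\mu$ is not split, while
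\begin{equation}\label{Eind}
[\Ind\,\psi:D^\mu]=[\psi:E^\mu_+]+[\psi:E^\mu_-]\qquad\text{if $\mu$ is split.}
\end{equation}
The character of $S^\la$ is of the form $\Ind\,\psi$ whenever $\la$ is self-conjugate.

For $\la$ self-conjugate let $\eta(\la)$ be the partition formed by its diagonal hook lengths. Every partition into distinct odd parts arises in this way exactly once. We write $S(\eta(\la))$ for the irreducible spin representation of $\widetilde\s_n$ in characteristic 0 labeled by $\eta(\la)$.

\begin{lemma}\label{Ldiff}
Let $\psi$ be an ordinary irreducible character of $\widetilde\A_n$ such that $\psi-\psi^\tau$ does not vanish on all elements of odd order. Then there is a self-conjugate partition $\la$ such that, for $g$ of odd order, the following are equivalent:
\begin{itemize}
\item $g$ has cycle type $\eta(\la)$,
\item $\psi(g)\neq\psi^\tau(g)$,
\item $(\Ind\,\psi)(g)$ is an odd integer.
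\end{itemize}
The character $\Ind\,\psi$ is that of $S^\la$ or of $S(\eta(\la))$. Both possibilities occur for each self-conjugate $\la$, and $[S^\la]\equiv[S(\eta(\la))]$.
\end{lemma}

\begin{proof}
We use the formulas of Frobenius \cite[2.5.13]{JK} and Schur \cite{Sch}, see also \cite[Chapter 8]{HH}. The irreducible characters $\psi\neq\psi^\tau$ are the constituents of the restrictions of two kinds of characters. The first are those of the $S^\la$ with $\la$ self-conjugate, and for these we put $\eta=\eta(\la)$. The second are the spin characters labeled by strict partitions $\eta$ with $n-h(\eta)$ even. In both cases $(\psi-\psi^\tau)^2$ takes the value $\pm\prod_x\eta_x$ on elements of cycle type $\eta$ and is zero elsewhere. So the assumption on $\psi$ holds exactly when all parts of $\eta$ are odd, that is when $\eta=\eta(\la)$ for some $\la$.

Brauer characters of $\s_n$ are integer valued, so $(\Ind\,\psi)(g)=\psi(g)+\psi^\tau(g)$ is an integer. Its square differs from $(\psi(g)-\psi^\tau(g))^2$ by 4 times an algebraic integer, which gives the equivalences. In particular the Brauer characters of $S^\la$ and $S(\eta(\la))$ agree modulo 2. The last claim follows, since irreducible Brauer characters remain linearly independent modulo 2.
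\end{proof}

\begin{lemma}\label{Linv}
Let $B$ be a 2-block of $\s_n$. Let $M_B$ be the matrix of the numbers $[S^\la:D^\mu]$ modulo 2, with $\la$ self-conjugate and $\mu$ split, both in $B$. Then $M_B$ is square and invertible.
\end{lemma}

\begin{proof}
By Lemma \ref{Ldiff} the Brauer characters of the $S^\la$ with $\la$ self-conjugate reduce modulo 2 to the indicator functions of distinct classes. So the $[S^\la]$ are linearly independent modulo 2. Modulo 2 they involve only the $[D^\mu]$ with $\mu$ split. By Brauer's permutation lemma, the number of split partitions of $n$ is the number of classes of elements of odd order of $\s_n$ which split in $\A_n$. This is the number of partitions of $n$ into distinct odd parts. So the direct sum of the matrices $M_B$ is square and invertible, and hence so is each $M_B$.
\end{proof}

Thus $\mu$ is split if and only if $[D^\mu]\equiv\sum_{\la\in\Lambda}[S^\la]$ for some set $\Lambda$ of self-conjugate partitions. This set is unique, lies in the block of $\mu$, and is given by a row of $M_B^{-1}$. The following notation is used only in blocks of positive weight, where no partition is both self-conjugate and 2-regular.

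\begin{defi}
Let $\la$ be self-conjugate and $\mu$ be 2-regular. We write
\begin{itemize}
\item $\la\to\mu$ if $[S^\la:D^\mu]$ is odd,
\item $\mu\to\la$ if $\mu$ is split and $\la$ belongs to the above set $\Lambda$.
\end{itemize}
We write $\mu\rightsquigarrow\nu$ if there is a directed path of such arrows from $\mu$ to $\nu$.
\end{defi}

Note that $\la\to\mu$ also implies that $\mu$ is split. Our obstruction to triangularity is the following.

\begin{lemma}\label{Lcycle}
Let $w>0$. If $B_{k,w}$ contains distinct split partitions $\mu$ and $\nu$ with $\mu\rightsquigarrow\nu\rightsquigarrow\mu$, then neither $b_{k,w}$ nor $\tilde b_{k,w}$ is triangular.
\end{lemma}

\begin{proof}
Put $B=B_{k,w}$. If $b_{k,w}$ is triangular then so is $\tilde b_{k,w}$. So assume that $\tilde b_{k,w}$ is triangular, and fix numberings as in the introduction. For each split $\mu$ in $B$ let $r(\mu)$ be the smaller of the numbers given to $E^\mu_+$ and $E^\mu_-$, and put $\psi_\mu:=\chi_{r(\mu)}$. Then $\psi_\mu$ involves exactly one of $E^\mu_\pm$, and neither of $E^\nu_\pm$ if $r(\nu)>r(\mu)$. Hence the restrictions of the functions $\psi_\mu-\psi_\mu^\tau$ to elements of odd order are linearly independent.

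Let $\la_\mu$ be the partition attached to $\psi_\mu$ by Lemma \ref{Ldiff}. It lies in $B$, as $[\Ind\,\psi_\mu]\equiv[S^{\la_\mu}]\not\equiv0$. The elements of odd order with a given cycle type form one class of $\widetilde\s_n$. So if $\la_\mu=\la_\nu$, then $\psi_\mu-\psi_\mu^\tau$ and $\psi_\nu-\psi_\nu^\tau$ are proportional on elements of odd order, and $\mu=\nu$. By Lemma \ref{Linv} the $\la_\mu$ are therefore all the self-conjugate partitions in $B$.

Put $r(\la_\mu):=r(\mu)$. By \eqref{Eind}, $[S^{\la_\mu}:D^\nu]$ is even if $r(\nu)>r(\mu)$. So $M_B$ is lower triangular when its rows and columns are ordered by $r$, and then so is $M_B^{-1}$. This means that $r$ weakly decreases along arrows of both kinds. Since $r$ is injective on split partitions, $\mu\rightsquigarrow\nu\rightsquigarrow\mu$ forces $\mu=\nu$.
\end{proof}

Arrows $\la\to\mu$ can be moved between blocks with Lemma \ref{Lmove}. The next two lemmas do this for arrows $\mu\to\la$. For $\la$ self-conjugate, the terms of $f_i^{(r)}[S^\la]$ whose labels are not self-conjugate come in conjugate pairs. So
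\begin{equation}\label{Esc}
f_i^{(r)}[S^\la]\equiv\sum_\ka[S^\ka],
\end{equation}
with $\ka$ running over the self-conjugate partitions obtained by adding $r$ addable $i$-nodes to $\la$. The corresponding statement holds for $e_i^{(r)}$.

\begin{lemma}\label{Lsupp}
Let $\mu$ be split.
\begin{itemize}
\item[(i)] If $r=\phi_i(\mu)$ and $\tilde f_i^r\mu\to\ka$, then $\mu\to\la$ for some self-conjugate $\la$ obtained from $\ka$ by removing $r$ removable $i$-nodes.
\item[(ii)] If $r=\eps_i(\mu)$ and $\tilde e_i^r\mu\to\ka$, then $\mu\to\la$ for some self-conjugate $\la$ obtained from $\ka$ by adding $r$ addable $i$-nodes.
\end{itemize}
\end{lemma}

\begin{proof}
Apply $f_i^{(r)}$, respectively $e_i^{(r)}$, to $[D^\mu]\equiv\sum_{\mu\to\la}[S^\la]$, and compare coefficients of $[S^\ka]$ using Lemma \ref{Lbr} and \eqref{Esc}.
\end{proof}

The operator in the next proof is the reduction modulo 2 of the reflection which underlies the equivalences of Chuang and Rouquier \cite{CR}. Fayers and McDowell \cite{FM} apply it to 2-modular characters under the name of runner-swapping function.

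\begin{lemma}\label{Lrefl}
Assume that $\phi_i(\nu)=0$ and let $r=\eps_i(\nu)$. If $\nu\to\la$, then $\tilde e_i^r\nu\to s_i\la$.
\end{lemma}

\begin{proof}
Let $T:=\sum_{a\geq0}e_i^{(r+a)}f_i^{(a)}$. Then $T[D^\nu]=[D^{\tilde e_i^r\nu}]$ by Lemma \ref{Lbr}. As $s_i$ is an involution commuting with conjugation, it is enough to show that $T[S^\ka]\equiv[S^{s_i\ka}]$ for all $\ka$ in the block of $\nu$.

Let $U$ be the set of all addable and removable $i$-nodes of $\ka$, and $V\subseteq U$ the set of addable ones. Then $|U\setminus V|=|V|+r$. The partitions arising from the branching rule in $T[S^\ka]$ correspond, through their sets of addable $i$-nodes, to the subsets $W\subseteq U$ of size $|V|+r$. The intermediate partitions leading to $W$ correspond in the same way to the subsets of $V\cap W$. So $W$ occurs $2^{|V\cap W|}$ times. This number is odd only for $W=U\setminus V$, which corresponds to $s_i\ka$.
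\end{proof}

For $\al$ non-empty with $2h(\al)\leq N+1$ define
\[\si_N(\al):=\de_N[\al,\al],\qquad \rho_N(\al):=\si_N(\al)^R=\de_N+2(\al\sqcup\al).\]

\begin{lemma}\label{Lpure}
If $\be$ is non-empty and $2h(\be)\leq N+1$, then
\[[S^{\si_N(\be)}]\equiv\sum_{\al\unrhd\be}c_{\be,\al}[D^{\rho_N(\al)}]\qquad\text{and}\qquad\rho_N(\be)\to\si_N(\be).\]
\end{lemma}

\begin{proof}
All terms are defined, as $\al\unrhd\be$ implies $h(\al)\leq h(\be)$. The formal character of $\Delta(\be')\otimes\Delta(\be')$ is congruent modulo 2 to that of the Frobenius twist of $\Delta(\be')$. The twist of $L(\al')$ is $L(2\al')$, and $2\al'=(\al\sqcup\al)'$. So for large $N$ the congruence follows from Lemma \ref{Lrock}.

Now let $i=N$. By \eqref{Eup} and Lemma \ref{Lmove}(i),(iii), $\tilde f_i^{N+1}$ gives a multiplicity preserving bijection from the composition factors of $S^{\si_N(\be)}$ to those of $S^{\si_{N+1}(\be)}$. Further $\tilde f_i^{N+1}\rho_N(\al)=\rho_{N+1}(\al)$. So the congruence holds by downward induction on $N$. The second claim follows by inverting the unitriangular matrix $(c_{\ga,\al})_{\ga,\al\unrhd\be}$.
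\end{proof}

\section{Proof of Theorem \ref{TB}}\label{s4}

Distinct self-conjugate partitions can have the same regularisation, so Lemma \ref{Lreg} alone does not give the required basic set. We will start from a block with large core and decrease the core one step at a time.

For $h(\ga)\leq N+1$ put
\[\de_N[\ga]:=\de_N[(\ga_1,\ga_3,\ldots),(\ga_2,\ga_4,\ldots)],\]
so that $\de_N[\ga]^R=\de_N+2\ga$ by \eqref{Ereg}. Now let $N\geq2$, $r\geq0$ and $h(\ga)\leq N-r$, and put
\[a:=\lceil(N-r)/2\rceil,\qquad b:=\lfloor(N-r)/2\rfloor.\]
Only the first $a$ rows and the first $b$ columns of $\de_N$ are extended in forming $\de_N[\ga]$. Let $\theta_N(\ga,r)$ be the partition obtained from $\de_N[\ga]$ by adding
\begin{itemize}
\item the $r+1$ nodes of ladder $N+1$ in rows $a+1,\ldots,a+r+1$, which are those in columns $b+1,\ldots,b+r+1$,
\item the $r$ nodes of ladder $N+2$ in rows $a+2,\ldots,a+r+1$, which are those in columns $b+2,\ldots,b+r+1$.
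\end{itemize}
These $2r+1$ nodes form a zigzag ribbon. Such ribbons occur among the cuspidal ribbons of \cite{ADMPSS}, although we will not need that theory.

\begin{lemma}\label{Ltheta}
Let $\theta=\theta_N(\ga,r)$ and $i=N$. If $r=0$, then $\theta$ has exactly one removable $i$-node and $\theta^{-i}=\de_N[\ga]$. If $r\geq1$, then $\theta$ has no removable $i$-nodes and $N-1$ addable $i$-nodes, and $\theta^{+i}=\theta_{N+1}(\ga,r-1)$.
\end{lemma}

\begin{proof}
The node $(a+r+2,b+1)$ is not in $\theta$. So every addable or removable node lies in the first $a+r+1$ rows or in the first $b+1$ columns.

Each of the first $a$ rows and of the first $b$ columns ends in a node of residue $i+1$ and has an addable $i$-node. Row $a+1$ and column $b+1$ end in $i$-nodes. If $r=0$ these two nodes coincide and are removable, while if $r\geq1$ neither is removable. Rows $a+2,\ldots,a+r+1$ end in nodes of residue $i+1$. All of them have an addable $i$-node, except for row $a+2$, which has the same length as row $a+1$.

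This proves the claim for $r=0$. For $r\geq1$ it shows that there are $a+b+r-1=N-1$ addable $i$-nodes and no removable ones. Adding them gives $\de_{N+1}[\ga]$ together with the nodes of ladder $N+2$ in rows $a+2,\ldots,a+r+1$ and the nodes of ladder $N+3$ in rows $a+3,\ldots,a+r+1$. This is $\theta_{N+1}(\ga,r-1)$.
\end{proof}

Assume that $0<w\leq2k+4$. For a partition $\ga$ of $w$ let $\bar\ga$ be obtained by deleting the first column of $\ga$, and define
\[\ka_k(\ga):=\begin{cases}\de_k[\ga],&h(\ga)\leq k+1,\\ \theta_{k+2}(\bar\ga,h(\ga)-k-2),&h(\ga)\geq k+2.\end{cases}\]
The second line makes sense, since $h(\bar\ga)\leq w-h(\ga)\leq 2k+4-h(\ga)$. In both cases $\ka_k(\ga)$ has $w$ more nodes of each residue than $\de_k$, so it lies in $B_{k,w}$.

\begin{lemma}\label{Lbasic}
Let $0<w\leq2k+4$. There are a total order on the partitions of $w$ and 2-regular partitions $\nu_k(\ga)$ such that
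\[[S^{\ka_k(\ga)}:D^{\nu_k(\ga)}]=1\qquad\text{and}\qquad[S^{\ka_k(\ga)}:D^{\nu_k(\be)}]=0\quad\text{for }\ga<\be.\]
\end{lemma}

\begin{proof}
We fix $w$ and use downward induction on $k$. If $k\geq w-1$ then $\ka_k(\ga)=\de_k[\ga]$ for all $\ga$. By Lemma \ref{Lreg} we can take $\nu_k(\ga)=\de_k+2\ga$, with more dominant partitions coming first. So assume that $k\leq w-2$ and that the lemma holds for $k+1$. Let $i=k$.

{\bf Case 1:} $h(\ga)\neq k+2$. By \eqref{Eup} and Lemma \ref{Ltheta}, $\ka_k(\ga)$ has no removable $i$-nodes and $k+1$ addable $i$-nodes, and $\ka_k(\ga)^{+i}=\ka_{k+1}(\ga)$. By Lemma \ref{Lmove}(i) there is a partition $\nu_k(\ga)$ with $\phi_i(\nu_k(\ga))=k+1$ and $\tilde f_i^{k+1}\nu_k(\ga)=\nu_{k+1}(\ga)$. If $\be$ and $\ga$ both fall under this case, then
\[[S^{\ka_k(\ga)}:D^{\nu_k(\be)}]=[S^{\ka_{k+1}(\ga)}:D^{\nu_{k+1}(\be)}].\]
We order these partitions as they were ordered for $k+1$.

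{\bf Case 2:} $h(\ga)=k+2$. Put $\nu_k(\ga):=\tilde f_i(\de_{k+2}+2\bar\ga)$. Since $\de_{k+2}+2\bar\ga$ has addable but no removable $i$-nodes, this is defined and $\eps_i(\nu_k(\ga))=1$. If $\be$ and $\ga$ both fall under this case, then Lemmas \ref{Ltheta} and \ref{Lmove}(ii) give
\[[S^{\ka_k(\ga)}:D^{\nu_k(\be)}]=[S^{\de_{k+2}[\bar\ga]}:D^{\de_{k+2}+2\bar\be}].\]
We order these partitions with more dominant ones first. The required conditions among them hold by Lemma \ref{Lreg}.

Finally place all partitions of Case 1 before those of Case 2. If $\ga$ is in Case 1 and $\be$ is in Case 2, then $\ka_k(\ga)$ has no removable $i$-nodes while $\eps_i(\nu_k(\be))=1$. So $[S^{\ka_k(\ga)}:D^{\nu_k(\be)}]=0$ by Lemma \ref{Lmove}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
If $w$ is odd then $B_{k,w}$ contains no self-conjugate partitions, and we take the basic set given by the 2-regular partitions.

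Let $w\leq2k+4$ be even. The matrix in Lemma \ref{Lbasic} is unitriangular of size $\pi(w)$. So the $\ka_k(\ga)$ are distinct, the $\nu_k(\ga)$ are all the 2-regular partitions in $B_{k,w}$, and the $\ka_k(\ga)$ label a unitriangular basic set. If $\ga=\al\sqcup\al$ then $\ka_k(\ga)$ is self-conjugate. This is clear if $h(\ga)\leq k+1$. Otherwise $\bar\ga=\bar\al\sqcup\bar\al$, and $a=b$ in the definition of $\ka_k(\ga)$ because $2k+4-h(\ga)$ is even. So the basic set contains $\pi(w/2)$ self-conjugate partitions, that is all those in $B_{k,w}$.

It remains to restrict to $\A_n$. In either of the two basic sets let $\la$ label a row and let $\nu$ label the corresponding column, so that $[S^\la:D^\nu]=1$. If $\la$ is self-conjugate then $\nu$ is split. By Lemma \ref{Linv} this accounts for all split partitions in $B_{k,w}$. So if $\la$ is not self-conjugate, then both its ordinary character and $D^\nu$ restrict irreducibly, and the diagonal entry remains 1. If $\la$ is self-conjugate, then by \eqref{Eind} the two constituents of its character can be labeled so that they form a $2\times2$ identity matrix with $E^\nu_+$ and $E^\nu_-$. If $[S^\la:D^\mu]=0$, then no constituent of the restriction of $D^\mu$ occurs in the restriction of $S^\la$. We thus obtain a unitriangular basic set of $b_{k,w}$. It is also one of $\tilde b_{k,w}$, which has the same irreducible Brauer characters.
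\end{proof}

\section{Proof of Theorem \ref{TC}}\label{s5}

For a finite set $X$ of non-negative integers let $\arms{X}$ be the self-conjugate partition whose diagonal hooks have the elements of $X$ as arm lengths. Replacing an element $x-1$ by $x\notin X$ adds a conjugate pair of nodes of residue $x$. Inserting $0$ adds a diagonal node, of residue 0. So $s_i$ acts on $X$ by interchanging $x-1$ and $x$ for all $x\geq1$ of parity $i$ and, if $i=0$, by also inserting or deleting 0.

Put
\[X_N(\al):=\{N+1-2a+2\al_a:1\leq a\leq(N+1)/2\},\qquad X_N:=X_N(\varnothing).\]
Then $\si_N(\al)=\arms{X_N(\al)}$, and $X_N$ consists of the non-negative integers among $N-1,N-3,\ldots$

We first produce a family of arrows $\mu\to\la$ with both ends known. For $k\geq0$, $\al$ non-empty with $2h(\al)\leq k+3$, and $0\leq r\leq k+2$ with $r\equiv k\pmod 2$, define
\[\mu_k(\al,r):=\rho_{k+2}(\al)+(2^r,1),\qquad\la_k(\al,r):=\arms{X_{k+2}(\al)\cup\{r\}}.\]
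Here $(2^r,1)$ has $r$ parts equal to 2 and one part equal to 1.

\begin{lemma}\label{Larrow}
With this notation the following hold.
\begin{itemize}
\item[(i)] If $r\geq1$ and $i=k$, then $\eps_i(\mu_k(\al,r))=0$, $\phi_i(\mu_k(\al,r))=k+1$ and $\tilde f_i^{k+1}\mu_k(\al,r)=\mu_{k+1}(\al,r-1)$.
\item[(ii)] $\mu_k(\al,r)\to\la_k(\al,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\mu=\mu_k(\al,r)$, $\la=\la_k(\al,r)$ and $i=k$.

(i) The only removable $i$-node of $\mu$ is in row $r+1$. There is an addable $i$-node in each of the other rows among the first $k+3$, and nowhere else. The removable node cancels with the addable node in row $r$. Adding the remaining $k+1$ nodes gives $\de_{k+3}+2(\al\sqcup\al)+(2^{r-1},1)$.

(ii) We use induction on $r$. If $r=0$ then $k$ is even, $\mu=\tilde f_0\rho_{k+2}(\al)$ and $\eps_0(\mu)=1$. The elements of $X_{k+2}(\al)$ are odd, so $\la$ has exactly one removable 0-node and $\la^{-0}=\si_{k+2}(\al)$. By Lemmas \ref{Lreg} and \ref{Lmove}(ii) we get $\la\to\mu$, so $\mu$ is split. Further $\la$ is the only self-conjugate partition obtained by adding one node to $\si_{k+2}(\al)$. Hence $\mu\to\la$ by Lemmas \ref{Lpure} and \ref{Lsupp}(ii).

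If $r\geq1$ then $s_i$ increases each element of $X_{k+2}(\al)$ by 1, replaces $r$ by $r-1$, and inserts 0 if $k$ is even. So $s_i\la=\la_{k+1}(\al,r-1)$. By (i) and induction $\tilde f_i^{k+1}\mu\to s_i\la$. Now Lemma \ref{Lrefl} gives $\mu\to\la$.
\end{proof}

Next let $\al$ be non-empty with $2h(\al)\leq k+4$, and let $j=k+1$. The partition $\rho_{k+4}(\al)$ has $k+4$ rows, each ending in a removable $j$-node, and it has no addable $j$-nodes. Define
\[\xi_k(\al):=\tilde e_j^2\rho_{k+4}(\al).\]
This is obtained by removing the last nodes of rows $k+3$ and $k+4$, and $\phi_j(\xi_k(\al))=2$. Counting residues shows that it lies in $B_{k,2k+4+2|\al|}$. Let $C_k(\al)$ be the set of partitions $\arms{X}$ with $X$ obtained from $X_{k+4}(\al)$ by decreasing one positive element by 1. These are the self-conjugate partitions obtained by removing two $j$-nodes from $\si_{k+4}(\al)$.

\begin{lemma}\label{Lxi}
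Let $\al$ and $\be$ be non-empty partitions of the same size with at most $(k+4)/2$ parts.
\begin{itemize}
\item[(i)] If $\la\in C_k(\be)$ and $c_{\be,\al}$ is odd, then $\la\to\xi_k(\al)$.
\item[(ii)] There is $\la\in C_k(\be)$ with $\xi_k(\be)\to\la$.
\item[(iii)] If $c_{\be,\al}$ is odd, then $\xi_k(\be)\rightsquigarrow\xi_k(\al)$.
\item[(iv)] If $2h(\al)\leq k+3$, then $\xi_k(\al)=\mu_k(\al,k+2)$, so $\xi_k(\al)\to\la_k(\al,k+2)$.
\end{itemize}
\end{lemma}

\begin{proof}
All elements of $X_{k+4}(\be)$ have parity $j$. If $j$ is even then $k$ is odd, so $2h(\be)\leq k+3$ and $0\in X_{k+4}(\be)$. Hence $\si_{k+4}(\be)$ has no addable $j$-nodes. So each $\la\in C_k(\be)$ has exactly two addable $j$-nodes, and $\la^{+j}=\si_{k+4}(\be)$. By Lemmas \ref{Lmove}(i) and \ref{Lpure},
\[[S^\la:D^{\xi_k(\al)}]=[S^{\si_{k+4}(\be)}:D^{\rho_{k+4}(\al)}]\equiv c_{\be,\al}\pmod2.\]
This proves (i), and shows that $\xi_k(\be)$ is split. Then (ii) holds by Lemmas \ref{Lpure} and \ref{Lsupp}(i), and (iii) follows from (i) and (ii). Finally (iv) follows from $\de_{k+4}=\de_{k+2}+(2^{k+3},1)$ and Lemma \ref{Larrow}(ii).
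\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Write $w=2k+4+2t$ with $t\geq1$. By Lemma \ref{Lcycle} it is enough to find a closed path in $B_{k,w}$ through two distinct split partitions. We abbreviate $\xi_k((t-1,1))$ to $\xi_k(t-1,1)$, and similarly for other partitions. Distinct $\al$ give distinct $\xi_k(\al)$.

We need two facts on decomposition numbers. First, $c_{(s-1,1),(s)}=1$ for even $s\geq2$. Second, in characteristic 2 the exterior square of the natural permutation module is the permutation module on 2-subsets, so that
\begin{equation}\label{Ehook}
[S^{(s-2,1,1)}]=[S^{(s-2,2)}]+[S^{(s)}]\qquad\text{for }s\geq4.
\end{equation}

For $t\geq2$ we have $X_{k+4}(t-1,1)=\{k+2t+1,k+3\}\cup X_k$. So Lemma \ref{Lxi}(iv) and (i) give
\begin{equation}\label{Estep}
\xi_k(t)\to\arms{\{k+2t+1,k+2\}\cup X_k}\to\xi_k(t-1,1).
\end{equation}

{\bf Case 1:} $t$ is even. Then $\xi_k(t-1,1)\rightsquigarrow\xi_k(t)$ by Lemma \ref{Lxi}(iii). Together with \eqref{Estep} this gives the required closed path.

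{\bf Case 2:} $t\geq3$ is odd and $k\geq2$. Here $\xi_k(\al)$ is defined for $h(\al)\leq3$, and
\[X_{k+4}(t-2,1,1)=\{k+2t-1,k+3,k+1\}\cup X_{k-2}.\]
By Lemma \ref{Lxi}(iv) and (i),
\[\xi_k(t-1,1)\to\arms{\{k+2t-1,k+2,k+1\}\cup X_{k-2}}\to\xi_k(t-2,1,1).\]
In view of \eqref{Estep} it remains to show that $\xi_k(t-2,1,1)\rightsquigarrow\xi_k(t)$. If $c_{(t-2,1,1),(t)}$ is odd, as it is for $t=3$, this holds by Lemma \ref{Lxi}(iii). Otherwise $t\geq5$, and \eqref{Ehook} shows that $c_{(t-2,1,1),(t-2,2)}=1$ and that $c_{(t-2,2),(t)}$ is odd. Then
\[\xi_k(t-2,1,1)\rightsquigarrow\xi_k(t-2,2)\rightsquigarrow\xi_k(t).\]

{\bf Case 3:} $t\geq3$ is odd and $k\leq1$. Note that $X_0=\varnothing$ and $X_1=\{0\}$. Let $i=k$ and put
\begin{align*}
\zeta&:=\tilde f_i^2\rho_{k+4}(t-1)=\de_{k+4}+(2t-1,2t-1),\\
\la^{(a)}&:=\arms{\{k+2t+2-a,k+1+a\}\cup X_k}\qquad\text{for }a=0,1,2.
\end{align*}
Then $\eps_i(\zeta)=2$, $\la^{(0)}\in C_k(t)$ and $C_k(t-1,1)=\{\la^{(1)},\la^{(2)}\}$.

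Each of $\la^{(1)}$ and $\la^{(2)}$ has exactly two removable $i$-nodes. Removing them gives $\si_{k+4}(t-1)$ and $\si_{k+4}(t-2,1)$ respectively. Since $t-1$ is even, Lemmas \ref{Lmove}(ii) and \ref{Lpure} give $\la^{(1)}\to\zeta$ and $\la^{(2)}\to\zeta$. So $\zeta$ is split, and $\xi_k(t-1,1)\rightsquigarrow\zeta$ by Lemma \ref{Lxi}(ii).

By Lemmas \ref{Lpure} and \ref{Lsupp}(ii) we have $\zeta\to\la$ for some self-conjugate $\la$ obtained by adding two $i$-nodes to
\[\si_{k+4}(t-1)=\arms{\{k+2t+1,k+1\}\cup X_k}.\]
So $\la$ is $\la^{(0)}$ or $\la^{(1)}$, or else $k=1$ and $\la=\arms{\{2t+2,2,1\}}$.

We exclude the last possibility. For $k=1$ the partition $\zeta=(2t+4,2t+3,3,2,1)$ has its addable 0-nodes in rows 1 and 2 and its removable 0-nodes in rows 3, 4 and 5. Thus $\phi_0(\zeta)=0$, and by \eqref{Esc}
\[0=f_0[D^\zeta]\equiv\sum_{\zeta\to\arms{X},\ 0\notin X}[S^{\arms{X\cup\{0\}}}].\]
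By Lemma \ref{Linv} the sum is empty, so $\zeta\to\arms{X}$ implies $0\in X$.

Hence $\zeta\to\la^{(0)}$ or $\zeta\to\la^{(1)}$. By Lemma \ref{Lxi}(i) and \eqref{Estep},
\[\la^{(0)}\to\xi_k(t)\to\la^{(1)}\to\xi_k(t-1,1),\]
so in both cases $\zeta\rightsquigarrow\xi_k(t-1,1)$. These two split partitions are distinct, as their first parts are $k+2t+3$ and $k+2t+2$.

{\bf Case 4:} $t=1$ and $k\geq1$. Put
\[\zeta:=\mu_k((2),k),\qquad\la:=\la_k((1),k+2)=\arms{\{k+3,k+2\}\cup X_k}.\]
As $X_{k+4}(1)=\{k+5,k+1\}\cup X_k$, the partition $\la_k((2),k)=\arms{\{k+5,k\}\cup X_k}$ lies in $C_k(1)$. So by Lemmas \ref{Larrow}(ii) and \ref{Lxi},
\[\zeta\to\la_k((2),k)\to\xi_k(1)\to\la.\]
The first parts of $\zeta$ and $\xi_k(1)$ are $k+8$ and $k+6$. It is therefore enough to show that $\la\to\zeta$.

For this we pass to the block $B_{k-1,w}$. Let $\ka:=\arms{\{k+3,k+2\}\cup X_{k-1}}$. Since $X_{k+3}(1,1)=\{k+4,k+2\}\cup X_{k-1}$, we have $\ka\in C_{k-1}(1,1)$. As $c_{(1,1),(2)}=1$, Lemma \ref{Lxi}(i) and (iv) give
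\[\ka\to\xi_{k-1}(2)=\mu_{k-1}((2),k+1).\]
Let $j=k-1$. Then $\ka$ has no removable $j$-nodes, so it has $k$ addable $j$-nodes, and $\ka^{+j}=s_j\ka=\la$. By Lemma \ref{Larrow}(i) we have $\phi_j(\xi_{k-1}(2))=k$ and $\tilde f_j^k\xi_{k-1}(2)=\zeta$. So $\la\to\zeta$ by Lemma \ref{Lmove}(i).

{\bf Case 5:} $t=1$ and $k=0$. Then $n=12$. The self-conjugate partitions of 12 have diagonal hook lengths $(11,1)$, $(9,3)$ and $(7,5)$. The decomposition numbers of the spin representations with these labels are listed in \cite[Appendix A]{Mo}, see also \cite{MA}. With Lemma \ref{Ldiff} they give
\begin{alignat*}{2}
[S^{(6,2,1^4)}]&\equiv[S((11,1))]&&\equiv[D^{(7,5)}]+[D^{(6,5,1)}],\\
[S^{(5,3,2,1,1)}]&\equiv[S((9,3))]&&\equiv[D^{(7,5)}]+[D^{(6,5,1)}]+[D^{(5,4,2,1)}],\\
[S^{(4,4,2,2)}]&\equiv[S((7,5))]&&\equiv[D^{(7,5)}]+[D^{(5,4,2,1)}].
\end{alignat*}
The sum of all three lines is congruent to $[D^{(7,5)}]$, and the sum of the last two is congruent to $[D^{(6,5,1)}]$. So
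\[(7,5)\to(5,3,2,1,1)\to(6,5,1)\to(5,3,2,1,1)\to(7,5).\qedhere\]
\end{proof}

\appendix

\section{Examples}\label{app}

The smallest block with $w=2k+4$ is the principal block $B_{0,4}$ of $\s_8$. The table below shows the basic set of Section \ref{s4}, ordered as in the proof of Lemma \ref{Lbasic}. The entries below the diagonal are taken from the known decomposition matrix \cite{J}.
\[\begin{array}{l|l|ccccc}
\ga&\ka_0(\ga)&D^{(8)}&D^{(4,3,1)}&D^{(6,2)}&D^{(7,1)}&D^{(5,3)}\\ \hline
(4)&(8)&1&0&0&0&0\\
(1^4)&(3,3,2)&2&1&0&0&0\\
(2,1,1)&(4,2,2)&2&1&1&0&0\\
(3,1)&(6,2)&0&0&1&1&0\\
(2,2)&(4,2,1,1)&2&1&2&2&1
\end{array}\]
The two self-conjugate partitions $(3,3,2)$ and $(4,2,1,1)$ both have regularisation $(4,3,1)$. The second one is matched instead with the basic spin module $D^{(5,3)}$.

For $n\equiv0\pmod4$ the first alternating group without a unitriangular basic set is $\A_{12}$, treated in Case 5 of Section \ref{s5}. In the other congruence classes the first such groups are $\A_{17}$, $\A_{23}$ and $\A_{30}$. For these, Case 4 gives the following closed paths $\xi_k(1)\to\la\to\zeta\to\la_k((2),k)\to\xi_k(1)$.
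{\small
\[\begin{array}{c|c|llll}
n&(k,w)&\xi_k(1)&\la&\zeta&\la_k((2),k)\\ \hline
17&(1,8)&(7,6,3,1)&(5,5,3,2,2)&(9,7,1)&(7,3,3,1^4)\\
23&(2,10)&(8,7,4,3,1)&(6,6,4,3,2,2)&(10,9,3,1)&(8,4,4,3,1^4)\\
30&(3,12)&(9,8,5,4,3,1)&(7,7,5,4,3,2,2)&(11,10,5,3,1)&(9,5,5,4,3,1^4)
\end{array}\]}

\end{document}
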